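\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Finiteness Conditions for Test Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
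Grothendieck's test categories are small categories whose presheaves model homotopy types in the way that simplicial sets do. A monoid is a category with one object, and its presheaves are its actions on sets. Carcac\'ia-Campos (2026) asked whether a test category can be a finitely generated monoid, a finitely presented monoid, or a finite monoid.

We answer all three questions. Every finitely presented monoid embeds in a finitely presented monoid on two generators which is a strict test category; the monoid version of Thompson's group $V$ is one such test category. There are also finitely generated examples whose growth is arbitrarily close to quadratic. On the other hand, no finite category is a test category. In fact, the presheaves on a finite category do not even realize all simply connected finite complexes.
\end{abstract}

\section{Introduction}

Let $M$ be a monoid acting on the right on a set $X$. Consider the category whose objects are the elements of $X$, with a morphism $m\colon xm\to x$ for each $x\in X$ and $m\in M$. Its nerve is the homotopy orbit space of the action. If $M$ is a group then this space has no homotopy groups above degree one. For monoids, McDuff \cite{McDuff} showed that every connected homotopy type occurs, with $X$ a point and $M$ depending on the homotopy type.

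One can instead fix $M$ and vary $X$. Carcac\'ia-Campos \cite{CC} studies monoids whose actions realize all homotopy types. He notes that the actions of the monoid of all self-maps of an infinite set are the presheaves on a strict test category, so that they model the whole homotopy theory of spaces. This monoid is uncountable, and he leaves open whether there is a finitely generated, a finitely presented, or a finite monoid which is a test category. Before stating our answers we recall the definitions.

For a small category $\A$ let $\widehat\A$ be the category of presheaves of sets on $\A$. We write $h_a$ for the presheaf represented by $a\in\A$, and $1$ for the terminal presheaf. The category of elements of $X\in\widehat\A$ will be denoted by $\A/X$, and its nerve by $|X|$. Thus $|1|$ is the nerve of $\A$, and $|h_a|$ is the nerve of $\A/a$, which is contractible. Homotopies and contractibility of simplicial sets always refer to geometric realizations. A monoid $M$ is regarded as a category with one object, in which $fg=f\circ g$. Its presheaves are the right $M$-sets, and $|X|$ is the homotopy orbit space described above.

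\begin{definition}
A map $X\to Y$ in $\widehat\A$ is a \emph{weak equivalence} if $|X|\to|Y|$ is one. We say that $\A$ \emph{realizes} a space $K$ if $K$ is weakly equivalent to $|X|$ for some $X\in\widehat\A$.
\end{definition}

The functor $X\mapsto\A/X$ from $\widehat\A$ to small categories has a right adjoint $i_\A^*$. For a small category $\C$, the set $(i_\A^*\C)(a)$ consists of all functors $\A/a\to\C$.

\begin{definition}[{\cite{PS}, \cite[\S\S1.3, 1.5, 1.6]{Maltsiniotis}}]
A small category $\A$ is
\begin{itemize}
\item[i)] a \emph{weak test category} if $|i_\A^*\C|$ is contractible for every small category $\C$ with a terminal object;
\item[ii)] a \emph{test category} if $\A$ and all of its slices $\A/a$ are weak test categories;
\item[iii)] \emph{totally aspherical} if $|1|$ is contractible and $|h_a\times h_b|$ is contractible for all $a,b\in\A$;
\item[iv)] a \emph{strict test category} if it is a totally aspherical test category.
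\end{itemize}
A monoid which is a (strict) test category will be called a \emph{(strict) test monoid}.
\end{definition}

The interest of these notions comes from the following result.

\begin{theorem}[{Grothendieck \cite[\S1.3]{Maltsiniotis}, Cisinski \cite[\S4.2]{Cisinski}}]
\label{KNOWN}
If $\A$ is a weak test category then $X\mapsto|X|$ induces an equivalence from the localization of $\widehat\A$ at the weak equivalences to the homotopy category of spaces. If $\A$ is a test category then these weak equivalences belong to a model structure on $\widehat\A$ whose cofibrations are the monomorphisms, and this model category is Quillen equivalent to simplicial sets.
\end{theorem}

\begin{example}
The simplex category $\Delta$ and a skeleton of the category of nonempty finite sets are strict test categories \cite{Maltsiniotis}. So are the cartesian cube categories, which are Lawvere theories with two distinct constants \cite{BM}. Each of these has infinitely many objects, one for each dimension.
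\end{example}

A monoid can accommodate all dimensions at once if its single object is isomorphic to its own square. The universal monoid of this kind is well known.

\begin{example}[Thompson's monoid]
\label{THOMPSON}
A \emph{J\'onsson--Tarski algebra} \cite{JT} is a set with unary operations $l,r$ and a binary operation $\pair--$ satisfying
$$l\pair xy=x,\qquad r\pair xy=y,\qquad \pair{lx}{rx}=x.$$
Let $\mathcal T$ be the set of terms in one variable modulo these identities, multiplied by substitution: $(fg)(x)=f(g(x))$. Each element is represented by a finite binary tree whose leaves are labeled by words in $l$ and $r$. This is the free cartesian monoid studied by Statman \cite{Statman}. Up to reversing the multiplication it is one of the Thompson--Higman monoids of Birget \cite{Birget}, and its group of units is Thompson's group $V$. It is known to be finitely presented; see de Witt and Elliott \cite{dWE}.
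\end{example}

Our first result gives a positive answer to the first two questions.

\begin{theorem}
\label{MAINI}
Every monoid $M$ embeds in a strict test monoid $\overline M$ with the following properties.
\begin{itemize}
\item[i)] If $M$ is finitely generated then $\overline M$ is generated by two elements.
\item[ii)] If $M$ is finitely presented then so is $\overline M$.
\item[iii)] If $M$ is trivial then $\overline M\cong\mathcal T$.
\end{itemize}
In particular $\mathcal T$ is a finitely presented strict test monoid on two generators. No monoid generated by one element is a weak test category.
\end{theorem}

The answer to the third question is negative. The obstruction applies to categories with any number of objects, and it already prevents the realization of individual homotopy types.

\begin{theorem}
\label{MAINII}
Let $N\geq1$, and let $\A$ be a small category in which every object is the codomain of at most $N$ morphisms. Let $X\in\widehat\A$ and $q\geq1$.
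\begin{itemize}
\item[i)] If $q$ is odd then every product of $N^q$ elements of $H^q(|X|;\QQ)$ is zero.
\item[ii)] If $p$ is a prime and $W\subseteq H^q(|X|;\FF_p)$ is a subspace of dimension $N^q+1$, then the product of all nonzero elements of $W$ is zero.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{FINITE}
A category as in Theorem \ref{MAINII} realizes none of the spaces
$$(S^1)^N,\qquad (S^3)^{N^3},\qquad K\bigl((\ZZ/p)^{N^2+1},2\bigr).$$
In particular no finite category, and no finite monoid, is a weak test category.
\end{corollary}

One may wonder whether the obstruction extends from finite monoids to monoids of polynomial growth. Our last result shows that it does not.

\begin{theorem}
\label{MAINIII}
Let $\omega\colon\NN\to\mathbb R$ be nondecreasing and unbounded. There is a strict test monoid on three generators in which, for all large $n$, the words of length at most $n$ represent at most $n^2\omega(n)$ elements.
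\end{theorem}

Both constructions are checked by means of Grothendieck's interval argument \cite[\S1.6]{Maltsiniotis}. The passage from a category to a monoid through retracts of one object appears in the example of \cite{CC}. What has to be added is control of the generators, the relations and the growth. Theorem \ref{MAINII} is independent of the theory of test categories.

\section{Organization of Paper}

In Section \ref{CRITERION} we collect the facts about totally aspherical categories that we need, and characterize the strict test categories among them by the failure of the Ore condition. In Section \ref{COMPLETION} we freely adjoin a binary product to a monoid and give an explicit presentation of the result. These two ingredients are combined in Section \ref{PFI} to prove Theorem \ref{MAINI}. Section \ref{PFII} contains the proofs of Theorem \ref{MAINII} and Corollary \ref{FINITE}, and shows that finite monoids do suffice in any bounded range of dimensions. Theorem \ref{MAINIII} is proved in Section \ref{PFIII}.

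\section{Totally Aspherical Categories}
\label{CRITERION}

The methods of this section are Grothendieck's (see \cite[Chapter 1]{Maltsiniotis}). We include the proofs, since they are short and we need the statements in a particular form.

An $n$-simplex of $|X|$ consists of a chain $a_0\to\dots\to a_n$ in $\A$ and an element of $X(a_n)$. It follows that $X\mapsto|X|$ preserves colimits, monomorphisms, and intersections of subpresheaves. For a functor $j\colon\B\to\A$ let $j^*\colon\widehat\A\to\widehat\B$ be the restriction.

\begin{definition}
A functor $j\colon\B\to\A$ is \emph{aspherical} if $|j^*h_a|$ is contractible for every $a\in\A$.
\end{definition}

\begin{example}
\label{RETRACTS}
Let $\B\subseteq\A$ be a full subcategory such that every object of $\A$ is a retract of an object of $\B$. The inclusion $j$ is aspherical, since each $j^*h_a$ is a retract of a representable presheaf on $\B$.
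\end{example}

\begin{lemma}
\label{ASPH}
If $j\colon\B\to\A$ is aspherical then $|j^*X|\to|X|$ is a weak equivalence for every $X\in\widehat\A$.
\end{lemma}

\begin{proof}
The comma category of the functor $\B/j^*X\to\A/X$ over an object $(a,x)$ is isomorphic to $\B/j^*h_a$. By Quillen's Theorem A \cite{Quillen}, a functor for which all these comma categories are contractible induces a weak equivalence of nerves.
\end{proof}

\begin{lemma}
\label{TOTAL}
Let $\A$ and $\B$ be small categories.
\begin{itemize}
\item[i)] If $\A$ is nonempty and has binary products then it is totally aspherical.
\item[ii)] If $\A$ is totally aspherical then $|X\times Y|\to|X|\times|Y|$ is a weak equivalence for all $X,Y\in\widehat\A$.
\item[iii)] Let $j\colon\B\to\A$ be aspherical. If $\B$ is totally aspherical then so is $\A$. The converse holds if $j$ is fully faithful.
\end{itemize}
\end{lemma}

\begin{proof}
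For i), each $h_a\times h_b$ is representable. If we fix an object $b$ then the natural transformations $a\leftarrow a\times b\to b$ contract the nerve of $\A$.

For ii), the diagonal $\A\to\A\times\A$ is aspherical by assumption. Apply Lemma \ref{ASPH} to the presheaf $(a,b)\mapsto X(a)\times Y(b)$, whose category of elements is $\A/X\times\A/Y$.

For iii), Lemma \ref{ASPH} shows that $\A$ and $\B$ have weakly equivalent nerves. If $\B$ is totally aspherical then by ii)
$$|h_a\times h_{a'}|\simeq|j^*h_a\times j^*h_{a'}|\simeq|j^*h_a|\times|j^*h_{a'}|\simeq *.$$
If $j$ is fully faithful then $h_b\times h_{b'}\cong j^*(h_{jb}\times h_{jb'})$, and the converse follows from Lemma \ref{ASPH}.
\end{proof}

\begin{definition}
Two morphisms $f\colon b\to a$ and $g\colon c\to a$ are \emph{disjoint} if there are no morphisms $u,v$ such that $fu=gv$.
\end{definition}

Thus a category has no disjoint pair precisely when it satisfies the right Ore condition.

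\begin{proposition}
\label{TEST}
Let $\A$ be a small category.
\begin{itemize}
\item[i)] If $\A$ is a weak test category then it has a disjoint pair of morphisms.
\item[ii)] If $\A$ is totally aspherical and has a disjoint pair of morphisms then it is a strict test category.
\end{itemize}
\end{proposition}

\begin{proof}
Let $[1]$ be the poset $\{0<1\}$ and put $L=i_\A^*[1]$. An element of $L(a)$ is a functor $\chi\colon\A/a\to[1]$. The two constant functors define maps $\varepsilon_0,\varepsilon_1\colon1\to L$.

To prove i), suppose that there is no disjoint pair. Let $\chi\in L(a)$ and $g\colon c\to a$. If $\chi(f)=0$ for some $f$, choose $u,v$ with $fu=gv$. Then
$$(g^*\chi)(v)=\chi(fu)\leq\chi(f)=0.$$
Conversely, if $g^*\chi$ takes the value $0$ then so does $\chi$. Hence the property of taking the value $0$ is constant on each component of $\A/L$. It holds for $\varepsilon_0$ and fails for $\varepsilon_1$, so $|L|$ is empty or disconnected. Since $[1]$ has a terminal object, $\A$ is not a weak test category.

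To prove ii), let $f\colon b\to a$ and $g\colon c\to a$ be disjoint. Define $\chi\in L(a)$ to be $0$ on the morphisms which factor through $f$, and $1$ on all others. Then $f^*\chi$ is constant with value $0$, and $g^*\chi$ is constant with value $1$. As $|1|$ is contractible, the maps $|\varepsilon_0|$ and $|\varepsilon_1|$ land in the same component of $|L|$ and are homotopic. For any presheaf $Z$ the two maps
$$|\varepsilon_0\times Z|,\ |\varepsilon_1\times Z|\colon|Z|\longrightarrow|L\times Z|$$
therefore become homotopic after composition with $|L\times Z|\to|L|\times|Z|$. By Lemma \ref{TOTAL} ii) they are themselves homotopic.

Now let $\C$ have a terminal object and take $Z=i_\A^*\C$. There is a functor $[1]\times\C\to\C$ which is the identity at one end and constant at the other. Since $i_\A^*$ preserves products, we obtain a map $L\times Z\to Z$ whose restriction along $\varepsilon_0$ is the identity and whose restriction along $\varepsilon_1$ factors through $1$. The identity of $|Z|$ thus factors up to homotopy through $|1|$. So $|Z|$ is contractible, and $\A$ is a weak test category.

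Finally, for any object $e\in\A$ the category of elements of $i_{\A/e}^*\C$ is isomorphic to $\A/(h_e\times Z)$. Its nerve is contractible by Lemma \ref{TOTAL} ii). Hence all slices of $\A$ are weak test categories as well.
\end{proof}

\begin{corollary}
\label{PRODUCTS}
A nonempty small category with binary products is a strict test category if and only if it has parallel morphisms $f,g$ such that $fu\neq gu$ for every $u$.
\end{corollary}

\begin{proof}
The category is totally aspherical by Lemma \ref{TOTAL} i). Given such $f,g\colon b\to a$, the graphs $(\id,f),(\id,g)\colon b\to b\times a$ are disjoint. Conversely, if $f\colon b\to a$ and $g\colon c\to a$ are disjoint then no morphism equalizes the two composites $b\times c\to a$. Now apply Proposition \ref{TEST}.
\end{proof}

\begin{remark}
For a Lawvere theory the condition says that some finite system of equations has no solution in any free algebra. It holds for rings and fails for groups. It does not require the theory to have constants, and this is what will allow us to treat $\mathcal T$.
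\end{remark}

\section{The Cartesian Completion of a Monoid}
\label{COMPLETION}

To apply Corollary \ref{PRODUCTS} we need monoids which have binary products as categories.

\begin{definition}[cf. \cite{Statman}]
A \emph{cartesian monoid} is a monoid $C$ with elements $l,r$ such that the map
$$C\longrightarrow C\times C,\qquad h\longmapsto(lh,rh)$$
is a bijection. We denote its inverse by $(f,g)\mapsto\pair fg$. A \emph{morphism} of cartesian monoids is a homomorphism preserving $l$ and $r$.
\end{definition}

The condition says that $l$ and $r$ exhibit the unique object of $C$ as its own square. Morphisms automatically preserve the pairing, and we have $\pair fg h=\pair{fh}{gh}$. In any cartesian monoid put
$$\delta=\pair11,\quad \tau=\pair rl,\quad \alpha=\pair{ll}{\pair{rl}r},\quad \beta=\pair{\pair l{lr}}{rr},\quad f\times1=\pair{fl}r.$$
These elements act by left multiplication as follows:
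\begin{equation}
\label{ACTION}
\begin{gathered}
\delta u=\pair uu,\qquad \tau\pair uv=\pair vu,\qquad (f\times1)\pair uv=\pair{fu}v,\\
\alpha\pair{\pair uv}w=\pair u{\pair vw},\qquad \beta\pair u{\pair vw}=\pair{\pair uv}w.
\end{gathered}
\end{equation}
Left multiplication is faithful, so identities among them can be read off from (\ref{ACTION}). In particular $f\mapsto f\times1$ is a homomorphism of monoids, $\beta$ is the inverse of $\alpha$, and
\begin{equation}
\label{ASSOC}
(f\times1)\times1=\beta(f\times1)\alpha.
\end{equation}

The goal of this section is the following statement.

\begin{proposition}
\label{FREE}
For every monoid $M$ there are a cartesian monoid $\overline M$ and a homomorphism $M\to\overline M$ such that each homomorphism from $M$ to a cartesian monoid $C$ extends uniquely to a morphism $\overline M\to C$. If $M$ is finitely generated, or finitely presented, then so is the underlying monoid of $\overline M$.
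\end{proposition}

We call $\overline M$ the \emph{cartesian completion} of $M$. Its existence is formal; the issue is that the pairing has to be expressed by multiplication alone. We will first build the endomorphism $f\mapsto f\times1$ into a presentation. Equation (\ref{ASSOC}) will ensure that only one iterate of it is needed.

Choose a presentation $M=\langle S\mid R\rangle$. Let $G=S\sqcup\{l,r,\delta,\tau,\alpha,\beta\}$, and let $\Sigma=G\sqcup G'$, where $G'$ has a new letter $g'$ for each $g\in G$. Define an endomorphism $\varphi$ of the free monoid $\Sigma^*$ by
$$\varphi(g)=g',\qquad \varphi(g')=\beta g'\alpha\qquad(g\in G).$$
For a word $w$ write $\psi(w)=\tau\varphi(w)\tau$. Let $R_0$ consist of $R$ and the following relations, where $x$ and $y$ run over $\Sigma$:
\begin{itemize}
\item[(C1)] $\tau\tau=1$,\quad $l\tau=r$,\quad $l\delta=1$,\quad $r\delta=1$,\quad $\varphi(l)\psi(r)\delta=1$;
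\item[(C2)] $\alpha\beta=1$,\quad $\beta\alpha=1$,\quad $l\alpha=ll$,\quad $lr\alpha=rl$,\quad $rr\alpha=r$;
\item[(C3)] $l\varphi(x)=xl$,\quad $r\varphi(x)=r$;
\item[(C4)] $\varphi(x)\psi(y)=\psi(y)\varphi(x)$;
\item[(C5)] $\delta x=\varphi(x)\psi(x)\delta$;
\item[(C6)] $\varphi(\varphi(x))=\beta\varphi(x)\alpha$.
\end{itemize}
Let $\varphi(R_0)$ be obtained by applying $\varphi$ to both sides of every relation in $R_0$, and set
$$\overline M=\langle\,\Sigma\mid R_0\cup\varphi(R_0)\,\rangle.$$

\begin{lemma}
\label{DESCENDS}
The maps $\varphi$ and $\psi$ induce endomorphisms of the monoid $\overline M$, and {\rm(C3)}, {\rm(C4)}, {\rm(C5)} hold for all $x,y\in\overline M$.
\end{lemma}

\begin{proof}
By (C6) and the relations $\alpha\beta=\beta\alpha=1$, the equality $\varphi(\varphi(w))=\beta\varphi(w)\alpha$ holds in $\overline M$ for every word $w$. Let $u=v$ be a relation in $R_0$. Then $\varphi(u)=\varphi(v)$ in $\overline M$ by definition, and hence also
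$$\varphi(\varphi(u))=\beta\varphi(u)\alpha=\beta\varphi(v)\alpha=\varphi(\varphi(v)).$$
So $\varphi$ respects all defining relations of $\overline M$ and induces an endomorphism. Since $\tau\tau=1$, so does $\psi$.

The relations (C3) and (C4) extend from generators to all elements by induction on word length. If (C5) holds for $x$ and for $y$ then, using (C4),
$$\delta xy=\varphi(x)\psi(x)\varphi(y)\psi(y)\delta=\varphi(xy)\psi(xy)\delta.$$
Thus (C5) extends as well.
\end{proof}

\begin{lemma}
\label{CARTESIAN}
The monoid $\overline M$ is cartesian, with $\pair fg=\varphi(f)\psi(g)\delta$.
\end{lemma}

\begin{proof}
From (C1) we get $r\tau=l$. By (C3), for every $g\in\overline M$,
$$l\psi(g)=r\varphi(g)\tau=r\tau=l,\qquad r\psi(g)=l\varphi(g)\tau=gl\tau=gr.$$
Defining $\pair fg$ by the formula in the statement, we obtain
$$l\pair fg=fl\psi(g)\delta=fl\delta=f,\qquad r\pair fg=r\psi(g)\delta=gr\delta=g.$$
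On the other hand, (C4), (C5) and the last relation of (C1) give
$$\pair{lh}{rh}=\varphi(l)\psi(r)\varphi(h)\psi(h)\delta=\varphi(l)\psi(r)\delta h=h$$
for every $h\in\overline M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FREE}]
The set $\Sigma$ is finite if $S$ is, and $R_0\cup\varphi(R_0)$ is finite if $S$ and $R$ are. As $R\subseteq R_0$, there is a homomorphism $M\to\overline M$. In view of Lemma \ref{CARTESIAN} it remains to check the universal property.

Let $\theta\colon M\to C$ be a homomorphism to a cartesian monoid. Define $\Theta\colon\Sigma^*\to C$ as follows. It agrees with $\theta$ on $S$, it sends $l,r,\delta,\tau,\alpha,\beta$ to the elements of $C$ with the same names, and $\Theta(g')=\Theta(g)\times1$. Then
\begin{equation}
\label{INTERTWINE}
\Theta(\varphi(w))=\Theta(w)\times1
\end{equation}
for all words $w$. Indeed, both sides are multiplicative in $w$, they agree on $G$ by definition, and they agree on $G'$ by (\ref{ASSOC}). Thus $\Theta(\varphi(w))$ acts on a pair by applying $\Theta(w)$ to the first entry, and $\Theta(\psi(w))$ acts by applying it to the second entry. With this, (C1)--(C6) hold in $C$ by (\ref{ACTION}) and (\ref{ASSOC}). The relations $R$ hold because $\theta$ is a homomorphism, and the relations $\varphi(R_0)$ then hold by (\ref{INTERTWINE}). Hence $\Theta$ induces a morphism $\overline M\to C$ extending $\theta$.

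For uniqueness, note that (C1)--(C3) force the equalities
$$\delta=\pair11,\quad\tau=\pair rl,\quad\alpha=\pair{ll}{\pair{rl}r},\quad\beta=\alpha^{-1},\quad g'=\pair{gl}r$$
in $\overline M$. So a morphism of cartesian monoids out of $\overline M$ is determined by its values on $S$.
\end{proof}

\section{Proof of Theorem \ref{MAINI}}
\label{PFI}

We need two more facts. The first one shows that the completion does not collapse, and provides the pair of morphisms required by Corollary \ref{PRODUCTS}.

\begin{lemma}
\label{MODEL}
The homomorphism $M\to\overline M$ is injective, and $\delta u\neq u$ for every $u\in\overline M$.
\end{lemma}

\begin{proof}
Let $Z=M\times\NN$. Left multiplication on the first factor embeds $M$ in the monoid $\End(Z)$ of all self-maps of $Z$. Since $Z$ is infinite, the complement of the diagonal in $Z\times Z$ has the same cardinality as $M\times2\NN$. We can therefore choose a bijection $\pi\colon Z\times Z\to Z$ such that
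$$\pi(z,z)=(m,2k+1)\qquad\text{for }z=(m,k).$$
In particular $\pi(z,z)\neq z$ for all $z$.

The two components of $\pi^{-1}$ make $\End(Z)$ a cartesian monoid, with $\pair fg(z)=\pi(f(z),g(z))$. By Proposition \ref{FREE} the embedding of $M$ extends to a morphism $\overline M\to\End(Z)$, so $M\to\overline M$ is injective. The image of $\delta$ is the map $z\mapsto\pi(z,z)$, which has no fixed point. An equality $\delta u=u$ would make every point $u(z)$ a fixed point.
\end{proof}

\begin{lemma}
\label{TWO}
If a cartesian monoid is finitely generated as a monoid then it is generated by two elements.
\end{lemma}

\begin{proof}
Given generators $s_1,\dots,s_n$, let
$$u=\langle r,\langle s_1,\langle s_2,\dots\langle s_n,1\rangle\dots\rangle\rangle\rangle.$$
Then $r=lu$ and $s_i=lr^iu$. So $l$ and $u$ generate the monoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAINI}]
Let $\overline M$ be the cartesian completion of $M$. As a category it has binary products. By Lemma \ref{MODEL} it contains $M$, and no morphism equalizes $\delta$ and $1$. Corollary \ref{PRODUCTS} shows that $\overline M$ is a strict test category. Statements i) and ii) follow from Proposition \ref{FREE} and Lemma \ref{TWO}.

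The completion of the trivial monoid is the initial cartesian monoid, so for iii) we must see that $\mathcal T$ is initial. It is cartesian by the identities of Example \ref{THOMPSON}. Any cartesian monoid $C$ is a J\'onsson--Tarski algebra, and right multiplications are endomorphisms of this algebra. Hence $f(h)=f(1)h$ for each term $f$ and each $h\in C$. It follows that $f\mapsto f(1)$ is a morphism $\mathcal T\to C$. It is the only one, since $\mathcal T$ is generated by $1,l,r$ under multiplication and pairing.

Finally, a monoid generated by one element is commutative. The equality $fg=gf$ shows that it has no disjoint pair, so by Proposition \ref{TEST} i) it is not a weak test category.
\end{proof}

\section{Proof of Theorem \ref{MAINII} and Corollary \ref{FINITE}}
\label{PFII}

Even for a finite group the spaces $|X|$ can have cohomology in infinitely many degrees, so there is no bound on their dimension to appeal to. We will instead bound the number of cocycles which can be linearly independent on a slice. We use unnormalized simplicial cochains with the Alexander--Whitney product, which is natural for simplicial maps.

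Each element $x\in X(a)$ defines a map $h_a\to X$, and hence a homomorphism $x^*$ from the cochain algebra of $|X|$ to that of $|h_a|$.

\begin{lemma}
\label{LOCAL}
Let $\A$, $N$, $X$ and $q$ be as in Theorem \ref{MAINII}, and take coefficients in a field.
\begin{itemize}
\item[i)] If $z$ is a cochain on $|X|$ and $x^*z=0$ for all elements $x$ of $X$, then $z=0$.
\item[ii)] The space of $q$-cocycles on $|h_a|$ has dimension at most $N^q$. If $q$ is odd then its dimension is less than $N^q$.
\end{itemize}
\end{lemma}

\begin{proof}
The simplex of $|X|$ given by $a_0\to\dots\to a_n$ and $x\in X(a_n)$ lies in the image of the map $|h_{a_n}|\to|X|$ defined by $x$. This proves i).

A $(q-1)$-simplex of $|h_a|$ is a chain of $q$ morphisms $a_0\to\dots\to a_{q-1}\to a$. Choosing them from right to left, we see that there are at most $N^q$ such simplices. Since $|h_a|$ is contractible, the coboundary maps the $(q-1)$-cochains onto the $q$-cocycles. This gives the first bound. If $q$ is odd then the coboundary kills the constant $(q-1)$-cochain $1$, because $\sum_{i=0}^q(-1)^i=0$. This gives the second.
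\end{proof}

\begin{proof}[Proof of Theorem \ref{MAINII}]
For i), put $d=N^q$ and let $c_1,\dots,c_d$ be rational $q$-cocycles on $|X|$. Consider the cocycle
$$z=\sum_{\sigma\in\mathfrak S_d}\operatorname{sgn}(\sigma)\,c_{\sigma(1)}\smile\dots\smile c_{\sigma(d)}.$$
Since $q$ is odd, graded commutativity in cohomology shows that $z$ represents $d!\,[c_1]\cdots[c_d]$. The formula for $z$ is multilinear and alternating in the $c_i$ already on the level of cochains. For every element $x$ of $X$ the cocycles $x^*c_1,\dots,x^*c_d$ are linearly dependent by Lemma \ref{LOCAL} ii), and so $x^*z=0$. By Lemma \ref{LOCAL} i) we have $z=0$. Therefore $[c_1]\cdots[c_d]=0$.

For ii), choose cocycles $c_w$ representing the classes $w\in W$ and depending linearly on $w$. Let $z$ be the product of the $c_w$ over all $w\neq0$, in some fixed order. For every element $x$ of $X$ the linear map $w\mapsto x^*c_w$ has a nonzero kernel, by Lemma \ref{LOCAL} ii). So one of the factors of $x^*z$ vanishes. Again Lemma \ref{LOCAL} i) gives $z=0$.
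\end{proof}

\begin{proof}[Proof of Corollary \ref{FINITE}]
In $H^*((S^q)^d;\QQ)$ the product of the $d$ generators of degree $q$ is nonzero. Theorem \ref{MAINII} i) with $q=1$ and $q=3$ excludes the first two spaces.

The $d$ fundamental classes in $H^2(K((\ZZ/p)^d,2);\FF_p)$ are algebraically independent, since they pull back to the polynomial generators of $H^*((\mathbb{CP}^\infty)^d;\FF_p)$. Hence the product of their nonzero linear combinations is nonzero. Theorem \ref{MAINII} ii) with $q=2$ excludes the third space.

By Theorem \ref{KNOWN} a weak test category realizes every space, and the last assertion follows.
\end{proof}

The dimension of the excluded spaces has to grow with $N$, as the following observation shows.

\begin{proposition}
\label{BOUNDED}
Let $m(n)$ be the least order of a monoid which realizes every simplicial set of dimension at most $n$. Then
$$n<m(n)\leq\binom{2n+1}{n}.$$
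\end{proposition}

\begin{proof}
By Theorem \ref{MAINII} i), a monoid of order at most $n$ does not realize $(S^1)^n$.

For the upper bound let $j\colon\Delta_{\leq n}\to\Delta$ be the inclusion of the full subcategory on $[0],\dots,[n]$. The natural map $|j^*K|\to|K|$ is a weak equivalence when $K$ is a standard simplex of dimension at most $n$, since both sides are contractible. Both sides preserve colimits and monomorphisms. Induction on the dimension and the gluing lemma show that the map is a weak equivalence whenever $\dim K\leq n$. Moreover $|K|$, the nerve of the category of simplices of $K$, is weakly equivalent to $K$ \cite[18.9.3]{Hirschhorn}.

Every object of $\Delta_{\leq n}$ is a retract of $[n]$. By Example \ref{RETRACTS} and Lemma \ref{ASPH}, the monoid of order-preserving self-maps of $[n]$ therefore realizes $K$. This monoid has $\binom{2n+1}{n}$ elements.
\end{proof}

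\section{Proof of Theorem \ref{MAINIII}}
\label{PFIII}

We will store all maps between finite sets in a monoid with three generators, in such a way that very long words are needed to retrieve them. Encoding a sequence of maps by a shift and one further map goes back to Sierpi\'nski \cite{Sierpinski}. Spacing out such a sequence in order to slow down growth is a device from ring theory; see for example \cite{Bell}.

Let $P$ be the countable set of maps $f\colon\NN\to\NN$ such that $f(0)=0$ and $f(k)=0$ for all large $k$. Let $t\colon\NN\to\NN$ be the transposition of $0$ and $1$. Write $\underline m=\{0,\dots,m\}$.

\begin{lemma}
\label{FINITARY}
The set $P$ and the map $t$ have the following properties.
\begin{itemize}
\item[i)] Any finite subset of $P$ generates, together with $t$, a finite monoid.
\item[ii)] Every map $f\colon\underline m\to\NN$ is the restriction of $g_1tg_2$ for some $g_1,g_2\in P$.
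\end{itemize}
\end{lemma}

\begin{proof}
For i), choose $m\geq1$ so that the given elements of $P$ take their values in $\underline m$ and vanish outside $\underline m$. A product involving at least one of them takes its values in $\underline m$ and is constant outside $\underline m$. There are finitely many such maps, and the only other products are $1$ and $t$.

For ii), let $g_2(k)=k+1$ for $1\leq k\leq m$, let $g_1(k+1)=f(k)$ for $0\leq k\leq m$, and let both maps be zero elsewhere. Then $tg_2(k)=k+1$ for all $k\in\underline m$, so $g_1tg_2$ extends $f$.
\end{proof}

Enumerate $P$ as $p_1,p_2,\dots$, and let $o_i$ be the order of the monoid generated by $t$, the zero map, and $p_1,\dots,p_i$. Choose integers $2\leq n_1<n_2<\cdots$ with $\omega(n_i)\geq3o_i$. Put $f_{n_i}=p_i$, and let $f_k$ be the zero map for all other $k\in\NN$. If $F_n$ denotes the monoid generated by $t,f_0,\dots,f_n$ then
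\begin{equation}
\label{SLOW}
3\cdot\#F_n\leq\omega(n)\qquad\text{for }n\geq n_1.
\end{equation}

Let $Y$ be the union of copies $Y_0,Y_1,\dots$ of $\NN$, glued together at $0$. We call $Y_k$ the $k$-th \emph{sheet} and write $\iota_k\colon\NN\to Y$ for its inclusion. Define maps $\sigma\colon Y\to Y$ and $\rho,\gamma\colon Y\to\NN$ by
$$\sigma\iota_k=\iota_{k+1},\qquad\rho\iota_k=\id,\qquad\gamma\iota_k=f_k.$$
The last one is well defined because $f_k(0)=0$ for all $k$. Let $M\subseteq\End(Y)$ be the monoid generated by
$$\sigma,\qquad c=\iota_0\gamma,\qquad s=\iota_0t\rho.$$

\begin{lemma}
\label{GROWTH}
For $n\geq n_1$, the words of length at most $n$ in $\sigma,c,s$ represent at most $n^2\omega(n)$ elements of $M$.
\end{lemma}

\begin{proof}
There are $n+1$ such words which are powers of $\sigma$. Any other one has the form
$$\sigma^{k_0}(\iota_0\eta_1)\sigma^{k_1}(\iota_0\eta_2)\cdots(\iota_0\eta_e)\sigma^{k_e}
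=\iota_{k_0}\,(\eta_1\iota_{k_1})\cdots(\eta_{e-1}\iota_{k_{e-1}})\,\eta_e\sigma^{k_e},$$
where $e\geq1$, each $\eta_i$ is $\gamma$ or $t\rho$, and each $k_i$ is less than $n$. Every factor $\eta_i\iota_{k_i}$ equals $f_{k_i}$ or $t$. So the element is determined by $k_0$, $k_e$, $\eta_e$ and an element of $F_n$. The total number of elements is at most
$$n+1+2n^2\cdot\#F_n\leq3n^2\cdot\#F_n,$$
and (\ref{SLOW}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAINIII}]
By Lemma \ref{GROWTH} it is enough to show that $M$ is a strict test category.

We have $s^2=\iota_0\rho$ and $c\sigma^ks^2=\iota_0f_k\rho$. Since $\rho\iota_0=\id$ and every element of $P$ occurs among the $f_k$, it follows that
\begin{equation}
\label{CONTAINS}
\iota_kg\rho\in M\quad\text{for all $k$ and all $g$ in the monoid generated by $P$ and $t$.}
\end{equation}
Let $r_m\in P$ be the identity on $\underline m$ and zero elsewhere. For $U=\underline m$ let $i_U\colon U\to Y$ be the restriction of $\iota_0$, and let $\pi_U=r_m\rho\colon Y\to U$. For $U=Y$ let $i_U$ and $\pi_U$ be the identity. In all cases $\pi_Ui_U=\id$ and $i_U\pi_U\in M$.

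Define a category $\A$ whose objects are $Y$ and the sets $\underline m$ for $m\geq0$. A morphism $U\to U'$ is a map of sets $h$ such that $i_{U'}h\pi_U\in M$. The two properties just noted show that this is a category, that the endomorphism monoid of $Y$ is $M$, and that every object is a retract of $Y$.

We claim that the morphisms $\underline m\to Y$ are exactly the maps whose image lies in a single sheet. Each generator of $M$ maps every sheet into a sheet, so a morphism $h=(h\pi_{\underline m})i_{\underline m}$ has this property. Conversely, let $h=\iota_kf$ with $f\colon\underline m\to\NN$. With $g_1,g_2$ as in Lemma \ref{FINITARY} ii) we have
$$h\pi_{\underline m}=\iota_k\,g_1tg_2r_m\,\rho,$$
which lies in $M$ by (\ref{CONTAINS}). This proves the claim. Taking $k=0$ we also see that every map $\underline m\to\underline n$ is a morphism of $\A$.

Let $j\colon\B\to\A$ be the inclusion of the full subcategory on the sets $\underline m$. The category $\B$ is equivalent to the category of nonempty finite sets, so it is totally aspherical by Lemma \ref{TOTAL} i).

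Next we check that $j$ is aspherical. The presheaves $j^*h_{\underline m}$ are representable. By the claim, $j^*h_Y$ is the union of the subpresheaves $E_k$, where $E_k(\underline m)$ is the set of all maps $\underline m\to Y_k$. Each $E_k$ is an increasing union of representable presheaves, so $|E_k|$ is contractible. Any two of them meet in the same copy of the terminal presheaf, given by the gluing point. Thus $|j^*h_Y|$ is obtained by gluing contractible simplicial sets along one common contractible simplicial subset, and it is contractible.

By Lemma \ref{TOTAL} iii) the category $\A$ is totally aspherical. The inclusion $M\to\A$ is fully faithful, and it is aspherical by Example \ref{RETRACTS}. Applying Lemma \ref{TOTAL} iii) again, we find that $M$ is totally aspherical.

Finally, the claim for $m=0$ shows that $M$ contains all constant maps $Y\to Y$. Two different constant maps are disjoint. By Proposition \ref{TEST} ii), $M$ is a strict test category.
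\end{proof}

To summarize, a test monoid can be finitely generated and even finitely presented, two generators being the exact minimum, but it cannot be finite. This settles the three questions of \cite{CC}. Two finer questions are not decided here. The first is the rate of growth of the numbers $m(n)$ in Proposition \ref{BOUNDED}. The second concerns Theorem \ref{MAINIII}. By Bergman's gap theorem \cite[Chapter 2]{KL} the growth of a finitely generated monoid is either at most linear or at least quadratic, and we do not know whether a test monoid can have linear, or exactly quadratic, growth.

\begin{thebibliography}{99}

\bibitem{Bell}
J.~P. Bell.
\newblock Examples in finite Gelfand--Kirillov dimension.
\newblock {\em J. Algebra}, 263:159--175, 2003.

\bibitem{Birget}
J.-C. Birget.
\newblock Monoid generalizations of the Richard Thompson groups.
\newblock {\em J. Pure Appl. Algebra}, 213:264--278, 2009.

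\bibitem{BM}
U.~Buchholtz and E.~Morehouse.
\newblock Varieties of cubical sets.
\newblock In {\em Relational and Algebraic Methods in Computer Science}, volume 10226 of {\em Lecture Notes in Comput. Sci.}, pages 77--92. Springer, 2017.

\bibitem{CC}
I.~Carcac\'ia-Campos.
\newblock One monoid to realize them all: a master monoid for homotopy types.
\newblock Preprint, arXiv:2611.32655, 2026.

\bibitem{Cisinski}
D.-C. Cisinski.
\newblock Les pr\'efaisceaux comme mod\`eles des types d'homotopie.
\newblock {\em Ast\'erisque}, 308, 2006.

\bibitem{dWE}
B.~de~Witt and L.~Elliott.
\newblock Finite presentability of Brin--Higman--Thompson monoids via free J\'onsson--Tarski algebras.
\newblock Preprint, 2023.

\bibitem{PS}
A.~Grothendieck.
\newblock Pursuing stacks.
\newblock Manuscript, 1983.

\bibitem{Hirschhorn}
P.~S. Hirschhorn.
\newblock {\em Model Categories and Their Localizations}, volume~99 of {\em Mathematical Surveys and Monographs}.
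\newblock American Mathematical Society, 2003.

\bibitem{JT}
B.~J\'onsson and A.~Tarski.
\newblock On two properties of free algebras.
\newblock {\em Math. Scand.}, 9:95--101, 1961.

\bibitem{KL}
G.~R. Krause and T.~H. Lenagan.
\newblock {\em Growth of Algebras and Gelfand--Kirillov Dimension}, volume~22 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, revised edition, 2000.

\bibitem{Maltsiniotis}
G.~Maltsiniotis.
\newblock La th\'eorie de l'homotopie de Grothendieck.
\newblock {\em Ast\'erisque}, 301, 2005.

\bibitem{McDuff}
D.~McDuff.
\newblock On the classifying spaces of discrete monoids.
\newblock {\em Topology}, 18:313--320, 1979.

\bibitem{Quillen}
D.~Quillen.
\newblock Higher algebraic $K$-theory I.
\newblock In {\em Algebraic $K$-Theory I}, volume 341 of {\em Lecture Notes in Mathematics}, pages 85--147. Springer, 1973.

\bibitem{Sierpinski}
W.~Sierpi\'nski.
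\newblock Sur les suites infinies de fonctions d\'efinies dans les ensembles quelconques.
\newblock {\em Fund. Math.}, 24:209--212, 1935.

\bibitem{Statman}
R.~Statman.
\newblock On Cartesian monoids.
\newblock In {\em Computer Science Logic (Utrecht, 1996)}, volume 1258 of {\em Lecture Notes in Comput. Sci.}, pages 446--459. Springer, 1997.

\end{thebibliography}
\end{document}
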